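\documentclass[12pt]{article}
\title{Braid Groups on Two and Three Strings\\ and Right Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{guess}[thm]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\bigfree}{\mathop{\ast}}

\begin{document}
\maketitle

\begin{abstract}
We determine all graphs whose braid group on two strings, or on three
strings, is a right angled Artin group. Together with the known results
for four or more strings, this decides the question for every graph and
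every number of strings.
\end{abstract}

\section{Introduction. Statement of Results.}

By a \emph{graph} $X$ we mean a finite connected 1-complex, considered
up to homeomorphism. Its points of degree at least three are
\emph{nodes}, its points of degree one are \emph{endpoints}, and an
embedded circle is a \emph{cycle}. Let $U_n(X)$ be the space of
$n$-element subsets of $X$, and let $B_n(X)=\pi_1U_n(X)$ be the
\emph{$n$-string braid group}. A group is a \emph{right angled Artin
group} if it has an \emph{Artin basis}: a finite generating set for
which some commutators of generators form a set of defining relators.
Our starting point is a conjecture of Abrams and Ghrist, in the form
considered in \cite{CD}.

\begin{guess}\label{conj}
$B_n(X)$ is a right angled Artin group whenever $X$ is planar.
\end{guess}

Connolly and Doig \cite{CD} proved this for trees whose nodes lie on
an interval. Farley and Sabalka \cite{FS} showed that it fails for all
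other trees when $n\ge4$, so the problem became to list the pairs
$(X,n)$ for which it holds. For $n\geq5$, Kim, Ko and Park \cite{KKP}
proved that $B_n(X)$ is a right angled Artin group exactly when $X$
contains neither a nonlinear tree nor a copy of the letter $\mathsf A$.
For $n=4$, Ko, La and Park \cite{KLP} gave a criterion with four
excluded subgraphs. For $n=2,3$ only partial answers were known. An and
Oh \cite{AO} classify the free groups and treat some trees with circles
attached; they record the full classification as open.

The present paper settles $n=2$ and $n=3$. The answer needs the
following terms.

\begin{definition}
$X$ is \emph{unnested} if it can be embedded in the plane so that
every cycle meets the boundary of the unbounded face. A \emph{ring} of
length $m\geq 3$ is a sequence of cycles $C_i$, $i\in\Z/m$, such that
$C_{i-1}$ and $C_{i+1}$ lie in one and the same component of $X-C_i$,
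for each $i$.
\end{definition}

\begin{definition}
$\Theta_k$ consists of two \emph{poles} joined by $k$ arcs. A
\emph{theta} in $X$ is a copy of $\Theta_3$. If its poles are $u,v$,
then $X_u$ is the component of $X-u$ containing $v$, and $X_v$ is the
component of $X-v$ containing $u$. A component of $X-(C\cup C')$
\emph{joins} the disjoint cycles $C,C'$ if its closure meets both.
\end{definition}

\begin{thm}\label{main}
Let $X$ be a graph.

(A) $B_2(X)$ is a right angled Artin group if and only if $X$ is
unnested and has no ring of odd length.

(B) $B_3(X)$ is a right angled Artin group if and only if the following
hold.
\begin{enumerate}
\item[(B1)] $X$ contains no $\Theta_4$.
\item[(B2)] In each theta, at most one of the three open arcs contains
a node of $X$.
\item[(B3)] For each theta, either all cycles of $X_u$ lie in $X_v$,
or all cycles of $X_v$ lie in $X_u$.
\item[(B4)] Any two disjoint cycles $C,C'$ are joined by exactly one
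component of $X-(C\cup C')$, and every node in that component separates
$C$ from $C'$.
\end{enumerate}
\end{thm}

For example, the 1-skeleton of the cube is planar with no odd ring, but
it is not unnested. A tripod with a circle at each end is unnested, but
has a ring of length three. The complete graph $K_4$ satisfies (A) and
fails (B2). The graphs satisfying (B1)--(B4) are described explicitly
in Lemma \ref{structure}.

Ko, La and Park \cite{KLP} conjectured that for each $n$ the property
is detected by minimal excluded subgraphs. This amounts to the next
statement.

\begin{cor}\label{hered}
For every $n$, if $B_n(X)$ is a right angled Artin group, then so is
$B_n(X')$ for every graph $X'\subset X$.
\end{cor}

Several ingredients come from earlier work. The use of bases compatible
with adding a particle at an endpoint is the method of \cite{CD}. That
pairs of disjoint faces account for the relations of a planar $B_2$ is
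due to Barnett and Farber \cite{BF} and Ko and Park \cite{KP}. Our
description of centralizers follows Genevois \cite{Gen}. A parity
obstruction akin to odd rings is used by An, Oh and Park \cite{AOP} for
right angled Artin \emph{subgroups} of $B_2$. The quotient in Lemma
\ref{theta} occurs in work of An and Maci\k{a}\.zek \cite{AM}. We make
no claim about pure braid groups.

The paper is arranged as follows. Section \ref{s2} collects facts about
centralizers. Sections \ref{s3} and \ref{s4} prove the two directions
of (A). Sections \ref{s5} and \ref{s6} construct Artin bases for three
strings, first over a star and then for larger pieces. Section
\ref{s7} shows that (B1)--(B4) are necessary. Section \ref{s8}
assembles the pieces. In Sections \ref{s2}--\ref{s4}, vertices and
edges are those of a fine triangulation. Afterwards an \emph{edge} is a
whole arc or loop with no node inside, and a \emph{whisker} is an edge
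ending at an endpoint.

\section{Centralizers.}\label{s2}

Let $A$ be a right angled Artin group with a fixed Artin basis. It is
residually torsion free nilpotent \cite{DK}. Hence roots are unique,
elements with a common nontrivial power have the same centralizer, and
distinct powers of a nontrivial element are not conjugate.

Let $g\ne1$ be cyclically reduced, and let $\Sigma$ be the set of
generators occurring in it. Split $\Sigma$ into the components
$\Sigma_i$ of the relation ``do not commute.'' Then
$g=\prod\rho_i^{m_i}$, where $\rho_i\in\langle\Sigma_i\rangle$ is not a
proper power. Servatius \cite{Ser} proved that the centralizer is
\begin{equation}\label{serv}
Z(g)=\langle\rho_1\rangle\times\dots\times\langle\rho_k\rangle\times
\langle \operatorname{lk}\Sigma\rangle ,
\end{equation}
where $\operatorname{lk}\Sigma$ consists of the other generators that
commute with all of $\Sigma$. Write $\bar Z(g)$ for the image of $Z(g)$
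in $H_1(A)$.

\begin{lemma}\label{raag}
(a) Elements of $Z(g)$ that are conjugate in $A$ are conjugate in
$Z(g)$.

(b) If $g$ and $h$ commute, $\bar Z(g)\cap\bar Z(h)$ is the image of
$Z(g)\cap Z(h)$.

(c) Each $u\in H_1(A)$ is the class of an element $g$ such that
$\bar Z(g')\subset\bar Z(g)\otimes\Q$ for all $g'$ of class $u$.

(d) $A=P_1*\dots*P_k*F$, where $F$ is free and the $P_i$ are generated
by the components of the commutation graph that have more than one
vertex. A nontrivial element with noncyclic centralizer lies in a
unique conjugate of some $P_i$, and so does its centralizer.
\end{lemma}

\begin{proof}
(a) $Z(g)$ lies in the retract
$\prod\langle\Sigma_i\rangle\times\langle\operatorname{lk}\Sigma\rangle$.
The two elements are conjugate there, coordinate by coordinate. So they
can differ only in the last coordinate.

(b) By (\ref{serv}), after a conjugation $g$ and $h$ are products of
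powers of one list $\rho_1,\dots,\rho_l$, with disjoint and mutually
commuting supports, each $\rho_i$ occurring in $g$ or in $h$. A class
in $\bar Z(g)\cap\bar Z(h)$ is then a combination of the $[\rho_i]$ and
of generators lying in both links. All of these centralize $g$ and $h$.

(c) Split the support $\Sigma$ of $u$ into components $\Sigma_j$ as
above. Let $g_j$ be a product of powers of the members of $\Sigma_j$
representing the $\Sigma_j$-part of $u$, and put $g=\prod g_j$. Then
$\bar Z(g)$ contains the $[g_j]$ and $\operatorname{lk}\Sigma$. If
$g'=\prod\rho_i^{m_i}$ is cyclically reduced of class $u$, its support
contains $\Sigma$. So its link lies in $\operatorname{lk}\Sigma$, and
each $m_i[\rho_i]$ is a sum of some of the $[g_j]$.

(d) is the standard description of centralizers in a free product.
\end{proof}

Let $D_n(X)$ be the complex whose cells are sets of $n$ disjoint closed
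cells of $X$. It is an aspherical deformation retract of $U_n(X)$ when
the triangulation is fine; for $n=2$ any triangulation will do.
Subgraphs induce injections of braid groups \cite{Ab}. Label each edge
of $D_n(X)$ by the edge of $X$ along which a particle moves. Crisp and
Wiest \cite{CW} show that this is a local isometry into the Salvetti
complex of the group generated by the edges of $X$, with disjoint edges
commuting. So every reduced word for the label of a path is spelled by
a homotopic path. In particular, every loop is freely homotopic to one
with cyclically reduced label.

\begin{lemma}\label{cent}
Let $g$ be a nontrivial loop with cyclically reduced label, and let
$L_1,\dots,L_k$ be the components of the union of the edges it uses.
Then $g=\prod\rho_i^{m_i}$, where $\rho_i$ is a loop that moves
particles only within $L_i$. Any path from the base point whose label
commutes with that of $g$ is homotopic to $\prod\rho_i^{n_i}\cdot\tau$,
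where $\tau$ moves particles only within $X-\bigcup L_i$.
\end{lemma}

\begin{proof}
Apply (\ref{serv}) to the labels. The factors use disjoint sets of
vertices, so each is spelled by a path from the base point. The word
$\rho_i$ has a power that is a cycle as a 1-chain of $X$. So it is a
cycle itself, and it spells a loop.
\end{proof}

A braid is \emph{odd} if its permutation is odd. The \emph{exchange} of
two particles on a tripod is odd, and maps to zero under the
homomorphism $B_n(X)\to H_1(X)$ that adds up the strings.

\section{Obstructions for Two Strings.}\label{s3}

This section proves one direction of (A).

\begin{prop}\label{nec2}
If $B_2(X)$ is a right angled Artin group, then $X$ is unnested and has
no odd ring.
\end{prop}

A \emph{block} is a maximal 2-connected subgraph containing a cycle. A
\emph{bridge} of a cycle $O$ in a block $B$ is a component of $B-O$. It
is \emph{heavy} if the component of $X-O$ containing it contains a
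cycle. A vertex of a plane graph is \emph{outer} if it lies on the
boundary of the unbounded face.

\begin{lemma}\label{embed}
Suppose each block $B$ has a plane embedding whose outer cycle $O_B$
has no heavy bridge. Then $X$ is unnested. If $X$ has no endpoints, it
has an embedding in which every cut vertex is outer and every bounded
face is bounded by a cycle with an outer vertex.
\end{lemma}

\begin{proof}
Each cycle of $B$ meets $O_B$, and only trees are attached to $B$ at
points off $O_B$. Delete all pendant trees. The remaining cut vertices
of $B$ lie on $O_B$, so the blocks can be placed outside one another.
Restoring the trees does no harm.
\end{proof}

\begin{proof} (of Proposition \ref{nec2}):
Write $G=B_2(X)=P_1*\dots*P_k*F$ as in Lemma \ref{raag}(d). By Lemma
\ref{cent}, a noncyclic centralizer of a nontrivial element keeps the
two particles in disjoint subgraphs. So the $P_i$ consist of pure
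braids. The sign homomorphism therefore factors through $F$, and lifts
to $\omega:G\to\Z$. This map is odd on odd braids and vanishes on every
subgroup $\Z^2$.

Let $C_1,\dots,C_m$ be a ring. Start with particles on $C_1$ and $C_2$.
Move the first to $C_3$ within $X-C_2$, then the second to $C_4$ within
$X-C_3$, and so on. After $m$ moves we have a loop $t$, which is odd if
$m$ is odd. The tori $C_i\times C_{i+1}$ give subgroups
$T_1,\dots,T_{m+1}=tT_1t^{-1}$ isomorphic to $\Z^2$, and consecutive
ones intersect nontrivially. They all lie in one conjugate $P$ of some
$P_i$. So $t$ normalizes $P$, whence $t\in P$ and $m$ is even.

Since $H_1(G)$ is torsion free, $X$ is planar \cite{KKP}. For a cycle
$C$ and a point $x\notin C$, let $C^x\in H_1(G)$ be the class of one
particle going round $C$ while the other rests at $x$. If the component
of $x$ in $X-C$ contains a cycle, then $\omega(C^x)=0$.

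Consider a theta with arcs $e_1,e_2,e_3$ oriented from one pole to the
other, and points $x_i$ inside $e_i$. Then
\begin{equation}\label{threesum}
\omega\big((e_2-e_3)^{x_1}+(e_3-e_1)^{x_2}+(e_1-e_2)^{x_3}\big)\ne0 .
\end{equation}
Indeed, $B_2(\Theta_3)$ is free of rank three, so the kernel of
$H_1(B_2\Theta_3)\to H_1(\Theta_3)$ is infinite cyclic. In the plane an
exchange makes one half turn, and the class in (\ref{threesum}) makes
two, up to sign. So that class is $\pm2$ times an exchange.

Fix a block $B$. Among cycles that bound a face in some embedding of
$B$, choose $O$ with the fewest edges in heavy bridges. Embed $B$ with
$O$ outermost, and suppose $M$ is a heavy bridge. The graph $O\cup M$
is 2-connected. As $M$ is connected, each of its bounded faces $f$
meets $O$ in an arc, a point or the empty set. Let $K_f$ be the
component of $X-f$ containing $O-f$.

Some $K_f$ contains no cycle. For suppose otherwise, and take an arc
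$e_2$ in $M$ that cuts $O$ into arcs $e_1,e_3$. The class
$(e_1-e_2)^{x_3}$ is a sum of classes $f^{x_3}$ with $x_3\in O-f$, so
$\omega$ kills it. The same holds for $(e_2-e_3)^{x_1}$. Also $\omega$
kills $O^{x_2}$ because $M$ is heavy. This contradicts
(\ref{threesum}).

Take such an $f$. The other bridges of $O$ lying inside $f$ are
attached to the arc $f\cap O$. Together with that arc they meet the
rest of $B$ only at its two ends. Reflecting this part makes $f$ a face
of $B$. Each heavy bridge of $f$ misses $K_f$, hence misses $O$. So it
is either a heavy bridge of $O$ other than $M$, or part of $M-f$. Since
$f$ contains an edge of $M$, this contradicts the choice of $O$. Lemma
\ref{embed} now applies.
\end{proof}

\section{Two Strings on an Unnested Graph.}\label{s4}

Our aim here is the converse.

\begin{prop}\label{suf2}
If $X$ is unnested and has no odd ring, then $B_2(X)$ is a right angled
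Artin group.
\end{prop}

Adding a pendant edge at a vertex $a$ changes $D_2(X)$, up to homotopy,
by attaching a cone on the finitely many neighbors of $a$. This only
adds a free factor that is a free group. So we may assume $X$ has no
endpoints. In an unnested embedding the outer cycle of a block has no
heavy bridge. Hence Lemma \ref{embed} gives an embedding, which we fix.
Triangulate so that every edge has an end of degree at most two. Then
no cycle of $X$ has a chord.

\begin{con}\label{Y}
This construction applies to any plane graph $X$ whose cycles have no
chords, and whose bounded faces are bounded by cycles with an outer
vertex. Endpoints are allowed. A \emph{face} will mean such a bounding
cycle.

Let $\pi:W\to X$ be the boundary walk of the unbounded face, where $W$
is a polygon. Let $\Xi$ be the complex of unordered pairs of closed
cells of $W$ with disjoint images. It maps to $D_2(X)$.

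If $S$ is a connected subgraph with an outer vertex, the cells of $W$
whose images miss $S$ form disjoint arcs, the \emph{gaps} of $S$.
\emph{Distinct gaps map into distinct components of $X-S$.} Indeed they
are separated by a closed curve made of a path in $S$ and an arc in the
unbounded face.

For each face $f$ choose a \emph{foot}: a vertex $a_f$ of $W$ with
$\pi(a_f)\in f$. We require that the short arcs from the corners $a_f$
through $\pi(a_f)$ into $f$ do not cross. For instance, turn clockwise
from $f$ about an outer vertex of $f$ and take the first outer corner.

Let $V$ be the set of pairs $(f,\gamma)$, with $\gamma$ a gap of the
face $f$. Form $Y$ from $\Xi$ by attaching a circle for each
$(f,\gamma)\in V$ at a point of $\{a_f\}\times\gamma$. Map this circle
to the loop in which one particle goes round $f$.

The image of $\pi_1Y$ in $B_2(X)$ does not depend on the feet. To see
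this, fix a vertex $t$ of $W$ and a gap $\alpha$ of $\pi(t)$. Let $K$
be the corresponding component of $X-\pi(t)$. A thickening of $K$ is a
disc with holes, and the feet give disjoint arcs from the holes to
$\alpha$. So the faces in $K$, based at their feet, generate
$\pi_1(K,\alpha)$. Thus the image of $\pi_1Y$ contains all such loops
in $K\times\{\pi(t)\}$, including those given by other feet.
\end{con}

\begin{lemma}\label{gen}
$\Xi$ is connected and aspherical with free fundamental group. Let $N$
be the number of unordered pairs of disjoint faces. Then $B_2(X)$ is
generated by the image of $\pi_1Y$ and
$r=\chi(Y)+N-\chi(D_2X)$ extra elements.
\end{lemma}

\begin{proof}
Induct on the number of faces. If $X$ is a tree, each component of the
complement of a closed cell receives exactly one gap. Pass to ordered
pairs and replace $W$ by $X$ one coordinate at a time. Each step is a
homotopy equivalence over every cell of the other coordinate. So
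$Y=\Xi\to D_2(X)$ is a homotopy equivalence, and $B_2$ of a tree is
free.

Otherwise let $e=ab$ be an edge between the unbounded face and a face
$f=e\cup I$. Let $X'$ be $X$ with $e$ removed, and use primes for its
data. Then $W=e\cup J$ and $W'=I\cup J$. Choose $a_f=a$, and use the
same feet in $J$ for the other faces of $X$ and $X'$.

Let $X^0$ be the subgraph spanned by the vertices other than $a,b$. Say
it has $\kappa$ components and contains $n_0$ faces. Since
$D_2(X)=D_2(X')\cup(e\times X^0)$, we have
\[\chi(D_2X)=\chi(D_2X')-\kappa+n_0 .\]
Also $B_2(X)$ is generated by $B_2(X')$ and one path $e\times\{z\}$ for
each component of $X^0$.

Put $\Xi^+=\Xi\cup\Xi'$. Up to homotopy it is $\Xi'$ with one edge
attached for each of the $\kappa_0$ gaps of $e$. These edges supply the
paths for $\kappa_0$ distinct components of $X^0$. Let
$Y^+=Y'\cup\Xi^+$. Then $\chi(Y^+)=\chi(Y')-\kappa_0$, and $B_2(X)$ is
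generated by $\pi_1Y^+$ and $r'+\kappa-\kappa_0$ extra elements.

Next compare $\Xi^+$ with $\Xi$. The triangle $D_2(I)$ collapses onto
its two sides in $\{a,b\}\times I$. The remaining cells outside $\Xi$
are $\sigma\times\tau$ with $\sigma\subset I$ and $\tau\subset J$. If
$\pi(\tau)$ meets $f$, it does so in a vertex or an edge, as $f$ has no
chord. The possible $\sigma$ then form at most two arcs, containing $a$
and $b$ respectively, and these collapse into $\Xi$. What is left is
one strip $I\times\gamma$ for each gap $\gamma$ of $f$. As
$e\times\gamma\subset\Xi$, the complex $\Xi^+$ is equivalent to $\Xi$
with the circles $(f,\gamma)$ attached. This proves the first
assertion.

Finally consider the circles of $Y'$ belonging to a face $g\neq f$. If
a gap of $g$ in $W'$ misses $J$, count its circle as an extra element;
say this happens $k$ times in all. The other gaps correspond to the
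gaps of $g$ in $W$, with one exception. If $g$ meets $I$ but misses $a$
and $b$, the gaps containing $a$ and $b$ merge in $W$. Their circles
are conjugate in $D_2(X)$ along $\{a_g\}\times e\subset\Xi$, so one may
be discarded. There are $n_0-(N-N')$ such faces. We have now reached
$Y$, with
\[\chi(Y)=\chi(Y')-\kappa_0+k+n_0-(N-N')\]
and $r'+\kappa-\kappa_0+k$ extra elements. This number equals $r$.
\end{proof}

Return to our fixed $X$, and put $G=B_2(X)$. Let $E$ consist of a basis
of $\pi_1\Xi$ and the extra elements. Then $E\sqcup V$ generates $G$
and has $1-\chi(D_2X)+N$ members.

The faces form a basis of $H_1(X)$. So the $N$ tori $f\times g$ of
disjoint faces have independent images in $\Lambda^2H_1(X)$, and
$b_2(G)\ge N$. As $D_2(X)$ has dimension at most two,
$b_1(G)\geq|E\sqcup V|$. Equality must hold. Therefore
\begin{equation}\label{hom}
E\sqcup V\text{ is a basis of }H_1(G),\text{ and the tori are a basis
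of }H_2(G;\Q).
\end{equation}

We will use a theorem of Stallings \cite{St}: a homomorphism from a
residually torsion free nilpotent group is injective if it is bijective
on $H_1(\,\cdot\,;\Q)$ and onto on $H_2(\,\cdot\,;\Q)$. Let $\bar G$ be
$G$ modulo the normal closure of $V$. By (\ref{hom}) and the five-term
exact sequence, $E$ is a basis of $H_1(\bar G)$ and $H_2(\bar G;\Q)=0$.
So $E$ generates $\bar G$ freely, and $\pi_1\Xi$ injects into $\bar G$.

For $x=(f_x,\gamma_x)\in V$, let $K_x$ be the component of $X-f_x$
containing $\pi(\gamma_x)$. Let $D_x=X-K_x$, a connected subgraph.
Define a graph $\Lambda$ on $V$ by joining $x$ and $y$ when
$f_x\subset K_y$ and $f_y\subset K_x$. This is equivalent to
$D_x\cap D_y=\emptyset$. The graph $\Lambda$ has one edge for each pair
of disjoint faces. Its cycles give rings, so they have even length.

For an edge $xy$, the segments $\{a_{f_x}\}\times\gamma_x$ and
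$\gamma_y\times\{a_{f_y}\}$ of $\Xi$ meet at $\{a_{f_x},a_{f_y}\}$.
Based there, the loops $x$ and $y$ commute. Following these segments, a
cycle of $\Lambda$ determines a loop in $\Xi$, its \emph{holonomy}. In
it the two particles take turns moving from one foot to the next.

\begin{lemma}\label{hol}
The holonomy of every cycle of $\Lambda$ is null homotopic in $\Xi$.
\end{lemma}

\begin{proof}
It suffices to treat cycles without chords, and to work in $\bar G$.
There, any loop in which one particle rests at an outer vertex is
trivial, being a product of conjugates of members of $V^{\pm1}$. Hence
$P\times Q$ has trivial image whenever $P,Q$ are disjoint connected
subgraphs that contain outer vertices. So, in computing holonomy, we
may replace each $\pi(a_f)$ by any outer vertex $s_f$ of $f$. We may
also make each move along any path avoiding the resting particle.

For a cycle $x,y,x',y'$, the sets $P=D_x\cup D_{x'}$ and
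$Q=D_y\cup D_{y'}$ are disjoint. They are connected because $\Lambda$
has no triangles. The holonomy lies in $P\times Q$, so it is trivial.

Now let the length be at least six, and let $x\ne y$ lie on the cycle.
We claim that $f_y$ meets $K_x$. Otherwise $K_x$ lies in one component
of $X-f_y$. If this is $K_y$, then $D_y\subset D_x$, and both neighbors
of $x$ are neighbors of $y$. If not, $K_x\cap K_y=\emptyset$, and both
neighbors of $x$ are adjacent to both neighbors of $y$. Neither is
possible in a chordless cycle of this length. It follows that the faces
on the cycle are distinct, and that \emph{any two nonconsecutive ones
meet}.

Call a face \emph{left} or \emph{right} according to which particle
visits it. If the faces of one kind share an outer vertex, one particle
can rest there throughout, and we are done. Pairwise intersecting faces
either lie in one block or share a cut vertex, and cut vertices are
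outer. So we may assume that the left faces lie in one block and the
right faces in one block. Each left face meets a right face. If the
blocks were different, all left faces would contain their common
vertex. So we may assume all the faces lie in one block $B$.

Make each move along an arc of $O=O_B$ that misses the face of the
resting particle. Such an arc exists, since otherwise that face would
separate its two neighbors. Choose a vertex $p\in O$ lying on some face
of the cycle, and an edge $\epsilon$ of $O$ at $p$. Turn about $p$
inside $O$, starting at $\epsilon$, and let $g^*$ be the first face of
the cycle encountered. Say $g^*$ is a right face. We claim that the
left particle never crosses $\epsilon$.

Suppose it does, on an arc $\lambda$ between $s_f$ and $s_{f'}$, while
the other particle rests on $g$. Name the ends so that $\lambda$ runs
from $s_f$ through $\epsilon$ to $p$, and then on to $s_{f'}$. We have
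$p\notin g$, and $g^*$ meets $g$ at a vertex $z$. Draw a crosscut of
the disc from $p$ through the interior of $g^*$ to $z$, and then,
unless $z\in O$, through the interior of $g$ to $s_g$. The face $f$ is
on the same side as $\epsilon$. The face $f'$ is on the other side;
when $s_{f'}=p$ this follows from the choice of $g^*$. But $f$ and $f'$
meet, and they miss $g$. So they meet at $p$. Then $f$ precedes $g^*$
at $p$, a contradiction.

Thus the holonomy is a loop of ordered pairs on the circle $O$ in which
the first particle has degree zero. Such a loop is null homotopic.
\end{proof}

\begin{proof} (of Proposition \ref{suf2}):
By Lemma \ref{hol} we can choose base paths in $\Xi$ for the members of
$V$ so that adjacent members commute in $G$. The set $E\sqcup V$ still
generates. Let $A(\Lambda)$ be the right angled Artin group with
commutation graph $\Lambda$. We obtain a surjection
\[A(\Lambda)*F(E)\longrightarrow G .\]
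By (\ref{hom}) and Stallings' theorem it is injective.
\end{proof}

\section{Three Strings and a Star.}\label{s5}

For an endpoint $p$, let $\iota_p:B_k(X)\to B_{k+1}(X)$ be the map of
\cite{CD}, which pushes the configuration away from $p$ and puts a new
particle at $p$. We study the following space, which will appear when
a graph is cut open at a point $v$.

\begin{con}\label{M}
Let $K$ be a tree and $R$ a graph or a point, with $v\in R$. Let $H$ be
a nonempty finite set, and assign an endpoint $p_h$ of $K$ to each
$h\in H$, with repetitions allowed. Let $R^+$ be $R$ with a whisker at
$v$ for each $h$. Attach $U_2(K)\times R^+$ to $U_3(K)$ by adding a
particle at $p_h$ over the tip of the whisker $h$. Call the resulting
space $M(K)$, and its fundamental group $\cM(K)$. Write $B_2(K)^v$ for
the group carried by $U_2(K)\times\{v\}$.

Let $Q$ be the fundamental group of $R^+$ with all tips identified. Let
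$c_{hh'}\in Q$ be the loop out along $h$ and back along $h'$. Park two
particles on an interval $e$ in an edge of $K$. The third can move
through $R^+$, and from each $p_h$ through $K$ to $e$. As $U_3(e)$ is
contractible, this defines a homomorphism $Q\to\cM(K)$, the
\emph{slice} at $e$. Slices are connected to the base point by paths in
$U_2(K)\times\{v\}$.

At a node $w$ of $K$, call a direction \emph{live} if it leads to some
$p_h$. Number the live directions $1,\dots,r$, and choose one $h$ in
each. The loops $c_{hh'}$ among the chosen whiskers generate a free
group $T$ of rank $r-1$. Then $Q=Q^w*T$, where $Q^w$ is the fundamental
group of the graph $R^w$ obtained from $R^+$ by identifying tips that
lie in the same direction from $w$.
\end{con}

\begin{prop}\label{star}
Let $K=S$ be a star with node $w$ and $r\le3$. Let $T_j$ be the image
of $T$ under the slice on the leg $j$. In the following, $F$ denotes a
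free group, and each factor is embedded.

(a) For any live $j_0$,
\[\cM(S)=(B_2(S)^v\times Q^w)*T_{j_0}*\bigfree_{j\text{ not live}}T_j*F .\]
If $r=2$, the slices on legs $1$ and $2$ agree for suitable base paths.

(b) If $r=2$ and $p$ is the end of a leg that is not live, then
\[\cM(S)=(B_2(S)^v\times Q^w)*T_p*\iota_pB_2(S)*F .\]
Here the base configuration is parked on the leg $p$, and the added
particle is brought to $v$ along either live leg.
\end{prop}

\begin{proof}
Take a variable $x_j$ for each leg. The space $U_k(S)$ is homotopy
equivalent to a graph $\cS_k$ (\cite{Sw}; compare \cite[\S2]{CD}). Its
vertices are the monomials of degree $k$, and those of degree $k-1$,
which stand for configurations occupying $w$. An edge joins $\mu$ to
$x_j\mu$. Adding a particle on leg $j$ is multiplication by $x_j$. The
graph $\cS_1$ is a tree and $\cS_0$ is a point.

Let $C$ be the union of the $r$ chosen whiskers, and put
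$M_0=\cS_3\cup(\cS_2\times C)$. Then $M(S)$ is $M_0$ with
$\cS_2\times R^w$ attached along $\cS_2\times C$. So it suffices to
decompose $\pi_1M_0$, omitting $Q^w$.

Let $U=\bigcup_{i\le r}x_i\cS_2$ and $M_1=U\cup(\cS_2\times C)$. The
double intersections in $U$ are the trees $x_ix_j\cS_1$, and the triple
intersection is a point. Hence $M_1$ is equivalent to $\cS_2$ with the
following cells attached. For each live pair there is an edge
$s_{ij}=s_{ji}^{-1}$ from $x_i$ to $x_j$; it passes along whisker $j$
to the vertex $x_ix_j$ of $\cS_3$ and returns along whisker $i$. If
$r=3$ there is also a 2-cell, with boundary
\begin{equation}\label{cell}
s_{21}\,e_{13}\,s_{32}\,e_{21}\,s_{13}\,e_{32}.
\end{equation}
Here $e_{ij}$ is the path $x_i,\ x_ix_j,\ x_j$ in $\cS_2$.

For live $j$, the group $T_j$ is generated by the loops $s_{ji}e_{ij}$.
The 2-cell eliminates the edge $s$ whose indices omit $j_0$. So
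$\pi_1M_1=B_2(S)^v*T_{j_0}$. When $r=2$, the generators of $T_1$ and
$T_2$ agree along $e_{12}$.

For $j$ not live, the vertex $x_j^2$ of $\cS_3$ and its edges lie
outside $U$. The loops of $T_j$ use the $r$ edges from $x_j^2$ to the
$x_j^2x_i$, $i\le r$, and otherwise stay in $M_1$. Attaching these
edges therefore adds the free factor $T_j$. The remaining edges of
$\cS_3$ add $F$. This proves (a).

For (b), the graph $x_p\cS_2$ meets $U$ in the tree
$x_px_1\cS_1\cup x_px_2\cS_1$. Attaching it to $M_1$ gives the group
$B_2(S)^v*\langle s_{12}\rangle*\iota_pB_2(S)$. The generator of $T_p$
is a word containing $s_{12}^{\pm1}$ exactly once, so it may replace
$s_{12}$. The remaining edges again add a free group.
\end{proof}

\begin{lemma}\label{theta}
In $B_3(\Theta_3)$, let $a$ and $b$ be the loops in which two particles
rest on the first arc, respectively the second, while the third goes
round the other two arcs. There is no nontrivial free product
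decomposition of $B_3(\Theta_3)$ in which $a$ and $b$ are conjugate
into factors. The kernel of $H_1(B_3\Theta_3)\to H_1(\Theta_3)$ is
generated by the exchange at either pole.
\end{lemma}

\begin{proof}
Here $U_3(\Theta_3)\simeq M(S)$, with $S$ a tripod, $R$ a pole and
$r=3$. Put $e_{12}=e_{13}=1$, $e_{23}=y$, $s_{12}=\alpha$ and
$s_{13}=\beta$. By (\ref{cell}), $s_{32}=\alpha y\beta^{-1}$, and the
group is free on $\alpha,\beta,y$. The element $y$ is the exchange, so
the last assertion follows. Up to conjugacy and inversion,
\[a=e_{12}s_{21}s_{13}e_{31}=\alpha^{-1}\beta,\qquad
b=e_{21}s_{12}s_{23}e_{32}=\alpha\beta y^{-1}\alpha^{-1}y^{-1}.\]
Both are primitive. Killing both gives
$\langle\alpha,y\mid\alpha^3=(y\alpha)^2\rangle$, which is nonabelian
with nontrivial center. It is therefore neither free nor a nontrivial
free product.

Suppose there were a decomposition as stated. If $a$ and $b$ belong to
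different factors, they are primitive in them, and the quotient is
free. If they belong to the same factor, the quotient is free or a
nontrivial free product. Both are impossible.
\end{proof}

\section{Bouquets and Endpoint Unions.}\label{s6}

A \emph{bouquet} with \emph{center} $v$ is a graph containing no
$\Theta_4$ in which every block is a cycle through $v$, with possibly
one or both of its edges at $v$ doubled. The components of $X-v$ are
trees, called \emph{petals}. A \emph{stem} of a petal is a half-edge at
$v$ leading into it. We single out three kinds of endpoint $p$.
\begin{itemize}
\item $p$ is \emph{simple} if its petal is an interval.
\item $p$ is \emph{double} if its petal is a star with exactly two
stems.
\item $p$ is \emph{exceptional} if $X$ has only one block, a triangle
$vmw$ with just $vw$ doubled, all other edges at $m$ are whiskers, and
$p$ ends one of these.
\end{itemize}

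Let $P$ be a set of one or two endpoints of a graph, and $I$ an
interval containing $P$. Base the braid groups at the contractible sets
$U_k(I)$. An \emph{Artin system} for $P$ is a choice of Artin bases
$\beta(k)$ of $B_k(X)$, $k\le3$, with
$\iota_p\beta(k)\subset\beta(k+1)$ for all $p\in P$ and $k\le 2$.

\begin{prop}\label{bouquet}
Let $X$ be a bouquet.

(a) $B_3(X)$ is a right angled Artin group.

(b) If $p$ is simple, double or exceptional, $\{p\}$ has an Artin
system.

(c) If $p$ and $q$ lie in different petals, each is simple or double,
and the other petals are intervals, then $\{p,q\}$ has an Artin system.
\end{prop}

We use the \emph{endpoint union formula}
\cite[Proposition 3.1]{CD}. If $X=X'\cup X''$ and $X'\cap X''$ is a
common endpoint $q$, then $B_n(X)$ is $B_n(X')*B_n(X'')$ modulo the
commutators
\begin{equation}\label{union}
[\iota_q^kB_{n-k}(X'),\ \iota_q^{n-k}B_k(X'')],\qquad 0<k<n .
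\end{equation}
(The range is printed there as $1<k<n$. The proof gives $0<k<n$, and
$k=1$ matters when there are cycles.)

For a petal $K$, apply Construction \ref{M} with $R=X-K$ and $H$ the
set of stems.

\begin{lemma}\label{petal}
If the petal $K$ has a node, then $\cM(K)$ has an Artin basis
containing a basis of $B_2(K)^v$.
\end{lemma}

\begin{proof}
Let $e$ be an interval in an edge between two nodes of $K$. Write
$K=K'\cup K''$ with $K'\cap K''=e$. For $K'$, reassign to the end of
$e$ the stems lying beyond it, and likewise for $K''$. By
(\ref{union}), $B_k(K)=B_k(K')*B_k(K'')$ for $k=2,3$, based on $e$.

The group $\cM(K)$ is generated by $B_3(K)$, $B_2(K)^v$ and the slice
$Q$ at $e$. Its relations are $[\pi_1R,b^v]=1$ and
$t_h\iota_{p_h}(b)t_h^{-1}=b^v$, for $b\in B_2(K)$. Here $t_h$ is
$c_{hh_1}\in Q$, for a fixed stem $h_1$. It is enough to impose these
for $b$ in the two factors. Hence
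\begin{equation}\label{amalg}
\cM(K)=\cM(K')*_Q\cM(K'').
\end{equation}
So $\cM(K)$ is a tree of groups, with the groups of the stars at the
nodes amalgamated along slices.

If there is one stem, take any basis of $Q=\pi_1R$. Otherwise let
$h_1,h_2$ be the stems of the underlying cycle, and $h_3,h_4$ their
respective doubles, when present. Take a basis of $\pi_1R$ together
with $c_{h_1h_2}$, $c_{h_1h_3}$ and $c_{h_2h_4}$. At each node $w$, the
groups $Q^w$ and $T$ are spanned by complementary subsets of this
basis, for a suitable choice of stems. Moreover $r\le3$, and if $r=3$
then at most one live direction leads to another node.

So Proposition \ref{star}(a) gives each vertex group an Artin basis
that contains a basis of $B_2(S)^v$ and our basis of each slice being
amalgamated. The union of these bases is the required one.
\end{proof}

\begin{proof} (of Proposition \ref{bouquet}):
Let $P$ be $\emptyset$, $\{p\}$ or $\{p,q\}$ in the three cases, and
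let $K_p$ be the petal of $p$.

Regard the petals as variables. Let $\cG_k$ be the graph whose vertices
are the monomials of degree $k$ in the petals, and the symbols $v\mu$
with $\mu$ a monomial of degree $k-1$. For each stem $h$ of a petal
$K$, an edge $(h,\mu)$ joins $v\mu$ to $K\mu$. Sorting configurations
according to whether they occupy $v$ expresses $U_k(X)$ as a graph of
spaces over $\cG_k$ \cite{Sw,ADK}. The spaces are products of
configuration spaces of petals.

Choose a parking interval in each petal, next to $p$ in $K_p$. Realize
$(h,\mu)$ by parking the particles of $\mu$ and moving one more from
$v$ through $h$ to its parking interval. Then $\iota_p$ acts on these
paths as multiplication by $K_p$.

Choose maximal trees $\cT_k\subset\cG_k$ successively. The tree $\cT_1$
is to contain the stems used by $I$; in the exceptional case let it
contain one of the doubled stems. Then require
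\[\cT_2\supset\bigcup_{p\in P}K_p\cT_1,\qquad
\cT_3\supset\bigcup_{p\in P}K_p\cT_2\ \cup
\bigcup_{K\text{ has a node}}K^2\cT_1 .\]
These unions are forests. Indeed
$K_p\cT_k\cap K_q\cT_k=K_pK_q\cT_{k-1}$ is connected, and the
$K^2\cT_1$ are mutually disjoint. Also $K^2\cT_1$ lies in $K_p\cT_2$ if
$K=K_p$, and otherwise meets it in one vertex. In case (c) only $K_p$
and $K_q$ can have nodes. By maximality, multiplication by $K_p$ takes
edges outside $\cT_k$ to edges outside $\cT_{k+1}$.

Let $\beta(1)$ consist of the edges outside $\cT_1$. The group $B_2(X)$
is free on the edges outside $\cT_2$ and bases of the groups $B_2(K)$;
this will be $\beta(2)$.

For $k=3$, all spaces are contractible except over the disjoint
subgraphs $K^2\cG_1$ where $K$ has a node. Over such a subgraph the
total space is $M(K)$. So $B_3(X)$ is the free product of these
$\cM(K)$ and the free group on the remaining edges outside $\cT_3$.
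Lemma \ref{petal} now gives (a).

For $K\neq K_p$, the map $\iota_p$ takes $B_2(K)$ to $B_2(K)^v$. If $K$
contains no point of $P$, use the bases of Lemma \ref{petal} in
$\beta(2)$ and $\beta(3)$. It remains to treat $K=K_p$. If $p$ is
simple there is nothing to do. Otherwise we need an Artin basis of
$\cM(K)$ containing the slice of $\beta(1)$ at $p$ and the image under
$\iota_p$ of a basis of $B_2(K)$. In case (c) it must also contain that
same basis in $B_2(K)^v$. If $p$ is double, Proposition \ref{star}(b)
provides all of this.

Let $p$ be exceptional. Write $K=S\cup K''$ as in (\ref{amalg}), with
$S$ the star at $m$. At $w$ we have $Q^w=\pi_1R=1$. So the proof of
Lemma \ref{petal}, with $j_0$ the direction from $w$ to $m$, gives
$\cM(K'')=Q*A''$. Here $A''$ has an Artin basis containing a basis of
$B_2(K'')^v$. Hence $\cM(K)=\cM(S)*A''$.

The added particle can pass from $p$ to $v$ along $mv$, without
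entering $K''$. So on $B_2(K'')$ the map $\iota_p$ is
$b\mapsto gb^vg^{-1}$, for some $g\in\cM(S)$. Use the decomposition
$\cM(K)=\cM(S)*gA''g^{-1}$, and apply Proposition \ref{star}(b) to $S$.
At $m$, the two members of $\beta(1)$ generate $Q^m$ and $T$
respectively, so the resulting basis is as required.
\end{proof}

\begin{lemma}\label{glue}
Let $X=X'\cup X''$ be an endpoint union along $q$, and suppose $\{q\}$
has an Artin system in $X''$. If $\{q\}$ has one in $X'$, then $B_3(X)$
is a right angled Artin group. If $\{p,q\}$ has one in $X'$, then
$\{p\}$ has one in $X$.
\end{lemma}

\begin{proof}
This is the argument of \cite[\S4]{CD}. By (\ref{union}), the unions of
the given bases are Artin bases. The map $\iota_p$ for $X$ restricts to
$\iota_p$ on $X'$ and to $\iota_q$ on $X''$.
\end{proof}

\section{Obstructions for Three Strings.}\label{s7}

We now show that the conditions in (B) cannot be weakened.

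\begin{prop}\label{nec3}
If $B_3(X)$ is a right angled Artin group, then (B1)--(B4) hold.
\end{prop}

A \emph{cut edge} is an edge lying on no cycle. A \emph{cluster} is a
component of what remains when the interiors of the cut edges are
removed.

\begin{lemma}\label{row}
If (B4) holds, any two disjoint cycles are separated by a cut edge. In
particular, any two cycles of a cluster meet.
\end{lemma}

\begin{proof}
The nodes of the component joining $C$ to $C'$ all separate these
cycles, so they form a row $C,m_1,\dots,m_k,C'$. Each edge of the
component joins consecutive terms, or is a loop or whisker at some
$m_i$. If $k=0$, the component is a cut edge. Otherwise suppose all
consecutive terms are joined by at least two edges. Then some cycle
through $m_1$ misses $C$. The edges from $C$ to $m_1$ are distinct
components joining it to $C$, contrary to (B4).
\end{proof}

\begin{lemma}\label{perm}
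Suppose $B_3(X)$ is a right angled Artin group and (B4) holds. Let
$E^+$ be a cluster together with short whiskers along the adjacent cut
edges, and put $H=B_3(E^+)$. Let $S\subset H$ map onto the symmetric
group on three letters. Then $S$ has a nontrivial free product
decomposition in which every element with noncyclic centralizer in $H$
is conjugate into a factor.
\end{lemma}

\begin{proof}
By (\ref{union}), there is a retraction $\rho:B_3(X)\to H$. Divide
$B_3(X)$ by the members of an Artin basis that $\rho$ kills. Then $H$
is a retract of a right angled Artin group $A$, none of whose
generators is killed by $\rho$.

Suppose $S$ has no decomposition as stated. Let it act on the
Bass--Serre tree of the free product in Lemma \ref{raag}(d), with $F$
split into loops. Edge groups are trivial, and elements with noncyclic
centralizer fix vertices. As $S$ is not cyclic, it fixes a vertex, and
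so lies in a conjugate $P$ of some $P_i$. Then $S\subset\rho(P)$. The
group $\rho(P)$ is generated by nontrivial elements with a connected
commutation graph. If one of them has cyclic centralizer in $H$, they
all lie in it, and $S$ is cyclic. So all have noncyclic centralizers.

Let $g\ne1$ have noncyclic centralizer in $H$. Since $E^+$ has no
disjoint cycles, Lemma \ref{cent} places $Z(g)$ in a conjugate of some
$B_2(L)\times\pi_1(L')$, with $L$ a tree disjoint from $L'$. Let
$\delta(g)$ be the particle in $L'$. It is fixed by the permutations of
$Z(g)$. It is also the only particle that can trace an essential loop
of $E^+$ in a pure braid of $Z(g)$. Since $B_2(L)$ is free, every
$\Z^2\subset Z(g)$ contains a pure braid in which it does so.

Two of our generators that commute either have the same centralizer or
generate $\Z^2$. In both cases they have the same $\delta$. So
$\rho(P)$ fixes a particle, contradicting the hypothesis on $S$.
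\end{proof}

\begin{proof} (of Proposition \ref{nec3}):
Put $G=B_3(X)$.

\emph{Condition (B4).} Let $M$ join the disjoint cycles $C,C'$. Place
one particle on each cycle and one in $M$. Let $c,c'$ be the commuting
loops round $C$ and $C'$.

Suppose a second component $M_1$ also joins them, and define
$c_1,c_1'$ in the same way. We can pass between the two base
configurations while keeping a particle fixed on $C$, because
$M\cup C'\cup M_1$ is connected. Such a path identifies $c_1$ with $c$,
and $c_1'$ with some $c''\in Z(c)$. Keeping a particle on $C'$ instead
shows that $c''$ is conjugate to $c'$. By Lemma \ref{raag}(a), some
path carries $(c,c')$ to $(c_1,c_1')$. Its label commutes with that of
$cc'$. By Lemma \ref{cent} it cannot take the third particle out of
$M$, a contradiction.

Suppose a node $w\in M$ does not separate $C$ from $C'$. Consider an
exchange at $w$. The third particle may rest on $C$ or on $C'$ without
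changing its homology class. So this odd class lies in
$\bar Z(c)\cap\bar Z(c')$. But $Z(c)\cap Z(c')\subset Z(cc')$ consists
of pure braids, by Lemma \ref{cent}. This contradicts Lemma
\ref{raag}(b).

\emph{Conditions (B1) and (B2).} A copy of $\Theta_3$ or $\Theta_4$
lies in a cluster, and its braid group maps onto the symmetric group.
The group $B_3(\Theta_4)$ is that of a closed surface of genus three
\cite{CL,WG}, so it is not a free product. Lemma \ref{perm} gives (B1).

If the first two arcs of a theta contain nodes, the elements $a,b$ of
Lemma \ref{theta} commute with exchanges at these nodes. So they have
noncyclic centralizers in $B_3(E^+)$. Lemmas \ref{theta} and \ref{perm}
then contradict each other. This gives (B2).

\emph{Condition (B3).} Suppose a theta with poles $u,v$ admits cycles
$C\subset X_v$ and $C'\subset X_u$, with $C\not\subset X_u$ and
$C'\not\subset X_v$. By (B2), two of its arcs contain no node. Let
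$\theta$ be the involution of $X$ interchanging these two arcs.

Let $y_u,y_v$ be the exchanges at the poles, with the third particle on
the remaining arc. By Lemma \ref{theta} we can orient them to have the
same homology class $\sigma$. This class is odd, and
$\theta_*\sigma=-\sigma$. The third particle can move freely in $X_u$
while commuting with $y_u$, and in $X_v$ while commuting with $y_v$. By
Lemma \ref{raag}(c), some $g$ of class $\sigma$ has a centralizer whose
image in $H_1(X;\Q)$ spans a subspace containing $[C]$ and $[C']$.

Apply Lemma \ref{cent} to $g$. The $\rho_i$ have disjoint supports and
$g$ maps to zero in $H_1(X)$, so each $\rho_i$ does too. Hence some
particle lies outside $\bigcup L_i$. As $g$ is odd, it moves exactly
two particles, in a single subgraph $L$. The third lies in a component
$K$ of $X-L$ containing $C\cup C'$.

The connected set $K$ meets both $X_u$ and its complement, so $u\in K$.
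Likewise $v\in K$. Therefore $L$ misses the two interchanged arcs,
since an interval carries no nontrivial braid. Move the third particle
to $u$. Then $\theta$ fixes $g$, so $2\sigma=0$. But $H_1(G)$ is
torsion free and $\sigma$ is odd, a contradiction.
\end{proof}

\section{Proof of the Main Theorem.}\label{s8}

It remains to recognize the graphs allowed by (B1)--(B4).

\begin{lemma}\label{structure}
If (B1)--(B4) hold, then $X$ is a bouquet, or a row of bouquets joined
by endpoint unions. In the latter case the two extreme bouquets are as
in Proposition \ref{bouquet}(b), and the others are as in Proposition
\ref{bouquet}(c).
\end{lemma}

\begin{proof}
In a block choose a cycle $C$ with the most nodes. An arc meeting $C$
only at its ends forms a theta with $C$. If the arc had a node inside,
then by (B2) the two arcs of $C$ would have none, and we would get a
cycle with more nodes. So the arc is an edge, and by (B2) it is
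parallel to an edge of $C$.

By (B1), the block is thus a cycle with some edges doubled. These
doubled edges meet pairwise, by Lemma \ref{row}. A triangle with all
edges doubled violates (B3). So the cycles of the block have a common
point. If a cluster has several blocks, all its cycles pass through one
cut point, again by Lemma \ref{row}. Hence a cluster with trees
attached is a bouquet, centered at any node common to its cycles, or at
any point if there is no node. This finishes the proof when at most one
cluster contains a cycle.

Otherwise collapse the clusters to points, obtaining a tree. Choose
clusters $E,E'$ containing cycles, as far apart as possible, and cycles
$C\subset E$, $C'\subset E'$. Cut $X$ in the middle of each cut edge on
the path from $E$ to $E'$. Everything between $E$ and $E'$ lies in the
component joining $C$ to $C'$. By (B4), it is a row of nodes carrying
loops and whiskers. By (B3), consecutive nodes are joined by at most
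two edges. The cycles of an intermediate cluster all pass through one
node. So each intermediate piece is as in Proposition \ref{bouquet}(c).

The piece containing $E$ is $E$ with trees attached, by the choice of
$E$ and $E'$. Let $p$ be its new endpoint, on a whisker at $m\in E$. If
every cycle of $E$ contains $m$, take $m$ as center; then $p$ is
simple. Otherwise there are two cases.

Suppose $E$ has several blocks, meeting at $v\ne m$. Choose $C$ in a
block not containing $m$. The petal containing $m$ lies in the
component joining $C$ to $C'$. Of its nodes, only $m$ can separate
these cycles. So the petal is a star, and it has two stems by (B3).
Thus $p$ is double.

Suppose $E$ is a single block. Choose $C$ missing $m$; it is a doubled
edge $vw$. The rest of the block, with the trees attached to it, lies
in the component joining $C$ to $C'$. So $m$ is its only node. By (B3),
neither $vm$ nor $wm$ is doubled. Thus $p$ is exceptional.

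The same reasoning applies to $E'$.
\end{proof}

\begin{proof} (of the Main Theorem \ref{main}):
Part (A) is Propositions \ref{nec2} and \ref{suf2}. In part (B),
necessity is Proposition \ref{nec3}. For sufficiency, decompose $X$ by
Lemma \ref{structure}. Proposition \ref{bouquet} handles a single
bouquet, and supplies Artin systems for the members of a row. Lemma
\ref{glue} joins them one at a time.
\end{proof}

\begin{proof} (of Corollary \ref{hered}):
For $n\le1$ the groups are free, and for $n\ge4$ the criteria of
\cite{KKP,KLP} exclude subgraphs. The conditions of (A) pass to $X'$,
and so do (B1) and (B2).

Disjoint cycles of $X'$ are separated in $X$ by a cut edge, so only one
component joins them in $X'$. A node of that component separates them
in $X$, hence in $X'$. This gives (B4).

Suppose (B3) fails in $X'$, with $C\subset X'_v$,
$C\not\subset X'_u$, $C'\subset X'_u$ and $C'\not\subset X'_v$. By (B3)
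for $X$ we may assume $C\subset X_u$. Then $u\notin C$, so $u$
separates $C$ from $C'$ in $X'$. In particular the two cycles are
disjoint, and $u$ lies in a component joining them. But $u$ does not
separate them in $X$, contrary to (B4).
\end{proof}

\end{document}
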